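\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pu}{\textup{Prob}^u}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathsf{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Almost idempotent states on locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Locally compact quantum group, idempotent state, contractive
idempotent, stability, spectral gap}

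\subjclass[2020]{Primary 46L67, Secondary 43A05, 43A10, 60B15}

\begin{abstract}
\noindent
Almost idempotent states on a locally compact quantum group with trivial
scaling group, in particular on any locally compact group, are shown to be
close to idempotent states, with a linear estimate and a universal constant.
This yields a description of all idempotent functionals of norm close to one
and of all large gaps in the spectra of random walks. For general quantum
groups the estimate fails, and the obstruction is identified.
\end{abstract}

\maketitle

By the Kawada--It\^o theorem (\cite{KI}, see \cite{Heyer} for the non-compact
case) the idempotent probability measures on a locally compact group are the
Haar measures of its compact subgroups. Their quantum counterparts, idempotent
states, were investigated for example in \cite{FST}, \cite{SS1}, \cite{KK} and
\cite{FK}. Salmi and Skalski proved in \cite{SS2} that on every locally compact
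quantum group $\G$ they correspond to the expected right-invariant subalgebras
of $L^\infty(\G)$. Contractive idempotents were described in \cite{Greenleaf}
for groups and in \cite{NSSS} for quantum groups. These results say nothing
when the equation $\mu\star\mu=\mu$, or the condition $\|\mu\|=1$, holds only
approximately. Yet this is what happens in both of the subjects which motivate
the theory. A random walk with two well separated time scales is only nearly
stationary between them. The idempotent problem, solved by Cohen \cite{Cohen}
for abelian groups and by Host \cite{Host} for duals of groups, concerns
functionals of norm greater than one.

In this paper we show that approximate solutions come from exact ones, with
constants independent of the quantum group. The main result is the following
theorem (the terminology is explained in Section~\ref{background}; zero counts
as a contractive idempotent).

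\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $\G$ be a
locally compact quantum group and let $\mu\in M^u(\G)$, $\|\mu\|\le1$. Assume
that the scaling group of $\G$ is trivial, or that $\mu$ is central. Then there
is a contractive idempotent $\omega\in M^u(\G)$ such that
\[
\|\mu-\omega\|\le C\,\|\mu\star\mu-\mu\|.
\]
If $\mu$ is a state, then $\omega$ can be chosen to be an idempotent state.
\end{theorem}

The scaling group is trivial for all Kac algebras. No amenability,
coamenability or unimodularity is assumed, and $\mu$ may be singular. In
particular every probability measure $\mu$ on a locally compact group lies
within $C\|\mu\star\mu-\mu\|$ of the Haar measure $m_K$ of a compact subgroup
$K$.

The key fact is that $\omega$ can be found under a much weaker hypothesis,
involving only the convolution operator $\lambda(\mu)$ on $L^2(\G)$.

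\begin{theorem}\label{spectral}
There is a universal constant $\eps_0>0$ with the following property. Let $\G$
have trivial scaling group, let $\mu\in M^u(\G)$, $\|\mu\|\le1$, and suppose
that $\eps:=\|\lambda(\mu)^2-\lambda(\mu)\|\le\eps_0$. Then there is a
contractive idempotent $\omega\in M^u(\G)$, positive if $\mu$ is a state, such
that
\[
\|\lambda(\mu)-\lambda(\omega)\|\le7\eps,\qquad
\|\mu\star\omega-\omega\|\le5\eps,\qquad
\|\omega\star\mu-\omega\|\le5\eps.
\]
\end{theorem}

The first application solves the idempotent problem for norms close to one.

\begin{cor}\label{smallnorm}
There are universal constants $c,C>0$ such that the following holds for every
locally compact quantum group $\G$ and every idempotent $\nu\in M^u(\G)$ with
$0<\|\nu\|<1+c$.
\begin{enumerate}
\item If the scaling group is trivial, then $\nu=g\star\omega\star g^{-1}$ for
a contractive idempotent $\omega$ and an invertible $g\in M^u(\G)$ with
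$\|g-1\|\le C(\|\nu\|-1)$.
\item If $\nu$ is central, then $\|\nu\|=1$.
\end{enumerate}
\end{cor}

Thus, by \cite{Greenleaf}, a non-zero idempotent measure of norm less than
$1+c$ on any locally compact group is conjugate to $\chi m_K$, where $\chi$ is
a character of a compact subgroup $K$. Conjugation cannot be avoided: if $K$ is
a subgroup of a finite group and $s$ does not normalise $K$, then the measures
$m_K+t(1-m_K)\star\delta_s\star m_K$, $t>0$, are non-contractive idempotents
whose norms tend to $1$ as $t\to0$.

The second application concerns symmetric random walks.

\begin{cor}\label{gaps}
There is a universal constant $C$ with the following property. Let $\G$ have
trivial scaling group and let $(\mu_t)_{t>0}$ be states in $\Pu(\G)$ with
$\lambda(\mu_t)=\exp(-tA)$ for a positive self-adjoint operator $A$. If $0<a<b$
and the spectrum of $A$ does not meet $(a,b)$, then there is $\omega$, either
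zero or an idempotent state, such that
\[
\|1_{[0,a]}(A)-\lambda(\omega)\|\le C\,a/b.
\]
\end{cor}

For example, let $0=a_1<a_2\le a_3\le\cdots$ be the Laplace eigenvalues of a
connected Cayley graph of a finite group, of any degree. If $a_{k+1}>Ca_k$, then
the group has a subgroup of index exactly $k$. On a torsion-free discrete
group, the endpoints $0<a<b$ of any gap in the spectrum of the Laplacian of a
symmetric random walk satisfy $b\le Ca$.

The exact theory in \cite{SS2} needs no assumption on the scaling group. Here
some assumption is necessary.

\begin{propn}\label{counter}
For each $q\in(0,1)$ there is a state $\mu$ on $C(SU_q(2))$ such that
$\|\mu\star\mu-\mu\|\le14q^2$ and $\|\mu-\omega\|\ge2-2q^2$ for every idempotent
state $\omega$. Consequently, there is a compact quantum group with states
$\mu_n$ such that $\|\mu_n\star\mu_n-\mu_n\|\to0$, while the distance from
$\mu_n$ to the set of idempotent states tends to $2$.
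\end{propn}

The last result identifies the obstruction. In \cite{SS2} an idempotent left
multiplier $L_\mu^u=(\mu\ot\id)\circ\Delta_u$, where $\mu$ is a state, is shown
to be automatically a conditional expectation. It is precisely this implication
which is unstable. Put
\[
d(\mu)=\sup\bigl\{\|L^u_\mu(L^u_\mu(a)b)-L^u_\mu(a)L^u_\mu(b)\|:
a,b\in C_0^u(\G),\ \|a\|,\|b\|\le1\bigr\}.
\]

\begin{theorem}\label{general}
There is a universal constant $C$ such that, for every locally compact quantum
group $\G$ and every $\mu\in\Pu(\G)$, the distance from $\mu$ to the set of
idempotent states lies between $d(\mu)/4$ and $C\,d(\mu)$.
\end{theorem}

Let us comment on the closest earlier work. When $M^u(\G)$ is commutative,
Theorem~\ref{main} and Corollary~\ref{smallnorm} reduce, via functional
calculus, to the existence of a gap above $1$ in the set of norms of
idempotents. This is known, with far better constants, from \cite{Saeki},
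\cite{FR} and \cite{MP}; for central measures on compact groups see
\cite{Rider}. As the example above shows, in general there is no such gap.
Fournier \cite{Fournier} obtained compact open subgroups of unimodular groups
from near-extremisers of Young's inequality. Kitaev \cite{Kitaev} proved that
almost idempotent unital completely positive maps on matrix algebras factor
approximately through C*-algebras, with an error independent of the dimension.
We know of no reference for Theorems~\ref{main} and~\ref{spectral} even for
general locally compact groups.

Successive corrections are a standard tool in stability problems
(\cite{Kazhdan}, \cite{Johnson}; for stability of representations of quantum
groups see \cite{BMS}), and they usually rely on amenability. We use instead the
vector of minimal norm in a convex set, as in the Alaoglu--Birkhoff ergodic
theorem. This works because a suitably chosen projection near $\lambda(\mu)$ is
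closed under products up to an error of second order (Lemma~\ref{product}). Our
constants are far from optimal, and the method gives no information about
idempotents of large norm.

\section{Notation, conventions and background}\label{background}

Locally compact quantum groups are understood as in \cite{KV}, and our notation
follows \cite{SS2}. Thus $C_0^u(\G)$ is the universal C*-algebra of $\G$, with
coproduct $\Delta_u$ and unitary antipode $R^u$. Its state space is $\Pu(\G)$.
Its dual $M^u(\G)$ is a Banach algebra under
$\mu\star\nu=(\mu\ot\nu)\circ\Delta_u$, whose unit $1$ is the counit. A
functional is \emph{central} if it lies in the centre of this algebra, and is a
\emph{contractive idempotent} if it is an idempotent of norm at most one. The
formula $\bar\mu(a)=\overline{\mu(a^*)}$ defines an isometric, conjugate-linear
and multiplicative map on $M^u(\G)$. Inner products are linear in the second
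variable.

The algebra $L^\infty(\hG)$ acts on $L^2(\G)$ in standard form, so its normal
states are vector states. We denote its unitary antipode by $\widehat R$ and
its \emph{flipped} coproduct by $\Gamma$. Let
$\Ww\in M(C_0^u(\G)\ot C_0(\hG))$ be the semi-universal multiplicative unitary
and put $\lambda(\mu)=(\mu\ot\id)(\Ww)$. For a group this is the left regular
representation of the measure algebra. We need the following known facts.

\begin{theorem}\label{known}
Let $\G$ be a locally compact quantum group.
\begin{enumerate}
\item We have $(\Delta_u\ot\id)(\Ww)=\Ww_{13}\Ww_{23}$ and
$(\id\ot\Gamma)(\Ww)=\Ww_{12}\Ww_{13}$. The slices $(\id\ot\phi)(\Ww)$,
$\phi\in L^1(\hG)$, form a dense subspace of $C_0^u(\G)$.
\item The map $\lambda:M^u(\G)\to L^\infty(\hG)$ is an injective contractive
homomorphism with weak$^*$-dense range.
\item If the scaling group of $\G$ is trivial, then
$\lambda(\bar\mu)=\widehat R(\lambda(\mu))^*$ for all $\mu\in M^u(\G)$.
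\item If $\omega$ is an idempotent state, then $d(\omega)=0$.
\end{enumerate}
\end{theorem}

For (i) and (ii) see \cite{Ku}. Part (iii) is the formula for the antipode on
coefficients of a unitary representation (\cite{Wor}, \cite{Ku}); note that the
scaling group of $\hG$ is then also trivial, so that its antipode is
$\widehat R$. Part (iv) is established in \cite{SS2}, in the proof that
$L_\omega$ is a conditional expectation.

Fix an infinite multiple $\pi$ of the universal representation of $C_0^u(\G)$,
acting on a Hilbert space $H$, and put
$\mu_{\xi,\eta}=\ip{\xi}{\pi(\cdot)\eta}$ for $\xi,\eta\in H$. Then
$\bar\mu_{\xi,\eta}=\mu_{\eta,\xi}$. Every functional of norm at most one has
this form with \emph{unit} vectors $\xi,\eta$, since shorter vectors can be
extended in two different copies of the universal representation. For a state
we can take $\xi=\eta$.

Let $U=(\pi\ot\id)(\Ww)$ and write $\theta_\xi$ for the map
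$w\mapsto\xi\ot w$. Then
\begin{equation}\label{coeff}
\lambda(\mu_{\xi,\eta})=\theta_\xi^*U\theta_\eta,\qquad
\Gamma(\lambda(\mu_{\xi,\eta}))=\theta_\xi^*U_{12}U_{13}\theta_\eta.
\end{equation}
For a projection $p\in L^\infty(\hG)$ let $\Sph(p)$ be the unit sphere of
$pL^2(\G)$. Slicing the second leg of $U$ with the state given by a unit vector
$y\in L^2(\G)$ we get a contraction $T_y$ on $H$. For unit vectors $y,z$ we have
\begin{gather}
\ip{\xi}{T_y\eta}=\ip{y}{\lambda(\mu_{\xi,\eta})y},\qquad
\ip{\xi}{T_yT_z\eta}=\ip{y\ot z}{\Gamma(\lambda(\mu_{\xi,\eta}))(y\ot z)},
\label{Ty}\\
\|U(\eta\ot y)-\xi\ot y\|^2=\|\xi\|^2+\|\eta\|^2-2\re\ip{\xi}{T_y\eta}.
\label{square}
\end{gather}

We will also use three elementary perturbation results.

\begin{lem}\label{pert}
Let $0\le\eps\le1/8$.
\begin{enumerate}
\item If $a$ is an element of a unital Banach algebra with $\|a^2-a\|\le\eps$,
then the closed unital subalgebra generated by $a$ contains an idempotent $e$
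with $\|e-a\|\le2\eps\|2a-1\|$.
\item If $u\in L^\infty(\hG)$ is a contraction with $\|u^2-u\|\le\eps$, then
there is a projection $p\in L^\infty(\hG)$ with $\|u-p\|\le7\sqrt\eps$. It can
be taken central if $u$ is central.
\item If $u,p\in L^\infty(\hG)$, $p$ is a projection and $\|u-p\|\le1/10$, then
there is a projection $p'\in L^\infty(\hG)$ with $up'=p'up'$ and
$\|p'-p\|\le2\|(1-p)up\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $v=2a-1$, so that $\|v^2-1\|\le4\eps$, and define
$e=\frac12(1+v(v^2)^{-1/2})$ by the binomial series. Then use the inequality
$(1-x)^{-1/2}-1\le x$, valid for $0\le x\le1/2$.

(ii) Take $e$ as in (i), so that $\|e-u\|\le6\eps$, and let $p$ be its range
projection. If $e\ne0$, then $\|e-p\|^2=\|e\|^2-1\le12\eps+36\eps^2$, and the
estimate follows.

(iii) Write $u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with
respect to $p$ and $1-p$. The map $X\mapsto c+dX+X(p-a)-XbX$ is a strict
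contraction of the ball of radius $2\|c\|$ in $(1-p)L^\infty(\hG)p$ into itself.
Its fixed point satisfies $c+dX=X(a+bX)$, so the graph of $X$ is invariant under
$u$. The projection $p'$ onto this graph satisfies $\|p'-p\|\le\|X\|$.
\end{proof}

\section{Proofs of the main results}

We first prove a rounding result valid for every $\G$, namely
Proposition~\ref{rounding}. To treat states and contractive functionals together
we use a finite index set $I$, in the spirit of the linking algebras of
\cite{NSSS}. For states a one-point set suffices, and the indices can be ignored
on a first reading.

A \emph{configuration} $\cX$ consists of unit vectors $\xi_i\in H$ and non-zero
projections $p_{ij}\in L^\infty(\hG)$, where $i,j\in I$. We write
$u_{ij}=\lambda(\mu_{\xi_i,\xi_j})$ and define
\begin{align*}
\delta(\cX)&=\max_{i,j}\ \sup_{y\in\Sph(p_{ij})}\|U(\xi_j\ot y)-\xi_i\ot y\|,\\
\kappa(\cX)&=\max_{i,j}\ \max\Bigl\{\|u_{ij}-p_{ij}\|,\
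\sup_{\|\eta\|\le1}
\|\lambda(\mu_{\xi_i,\eta})p_{ij}-\ip{\xi_j}{\eta}p_{ij}\|\Bigr\}.
\end{align*}
By \eqref{Ty} and \eqref{square},
\begin{equation}\label{deltakappa}
\delta(\cX)^2\le2\max_{i,j}\|u_{ij}-p_{ij}\|\le2\kappa(\cX).
\end{equation}
The \emph{distance} between two configurations is the largest of the numbers
$\|\xi_i-\xi_i'\|$ and $\|p_{ij}-p_{ij}'\|$. This metric is complete, and both
$\delta$ and $\kappa$ are $4$-Lipschitz.

We call $\cX$ \emph{adapted} if $u_{ij}p_{ij}=p_{ij}u_{ij}p_{ij}$ for all $i,j$.
Note that $\|(1-p_{ij})u_{ij}p_{ij}\|\le\delta(\cX)$, and that moving only the
projections by $t$ changes $\delta$ by at most $2t$. Hence Lemma~\ref{pert}(iii)
gives the following statement.
\begin{itemize}
\item[(A)] If $\|u_{ij}-p_{ij}\|\le1/10$ for all $i,j$, then by moving the
projections by at most $2\delta(\cX)$ we obtain an adapted configuration $\cX'$
with $\delta(\cX')\le5\delta(\cX)$.
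\end{itemize}

\begin{lem}\label{product}
Let $\cX$ be adapted, put $\delta=\delta(\cX)$, $\kappa=\kappa(\cX)$, and assume
that $\kappa\le1/10$. Then for all $i,j,k\in I$, $y\in\Sph(p_{ij})$ and
$z\in\Sph(p_{jk})$,
\[
\|\Gamma(1-p_{ik})(y\ot z)\|\le2\kappa\delta.
\]
\end{lem}

\begin{proof}
Decomposing $H=\mathbb{C}\xi_j\oplus\xi_j^\perp$ we can write
\[
U(\xi_k\ot z)=\xi_j\ot u_{jk}z+\sum_n\eta_n\ot z_n,
\]
where the $z_n$ are orthonormal, $\eta_n\perp\xi_j$ and
$\sum_n\|\eta_n\|^2\le\delta^2$. By \eqref{coeff},
\[
\Gamma(u_{ik})(y\ot z)=u_{ij}y\ot u_{jk}z
+\sum_n\lambda(\mu_{\xi_i,\eta_n})y\ot z_n.
\]
As $\|\lambda(\mu_{\xi_i,\eta_n})y\|\le\kappa\|\eta_n\|$, the last sum has norm
at most $\kappa\delta$.

Put $Q=\Gamma(1-p_{ik})$ and let $D$ be the supremum of $\|Q(y\ot z)\|$ over
$y\in\Sph(p_{ij})$, $z\in\Sph(p_{jk})$. Since $\cX$ is adapted,
$Q\Gamma(u_{ik})=Q\Gamma(u_{ik})Q$, and this operator has norm at most $\kappa$.
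Therefore
\[
\|Q(u_{ij}y\ot u_{jk}z)\|\le\kappa D+\kappa\delta.
\]
The restriction of $u_{ij}$ to $p_{ij}L^2(\G)$ is invertible, with inverse of
norm at most $10/9$, and likewise for $u_{jk}$. Taking the supremum we get
$0.81D\le0.1D+\kappa\delta$, so $D\le2\kappa\delta$.
\end{proof}

The next lemma is the main step. It converts this second order estimate into an
improvement of the vectors.

\begin{lem}\label{step}
Let $\cX$ be adapted, with $\kappa(\cX)\le10^{-4}$. Then there is an adapted
configuration $\cX'$, at distance at most $2\delta(\cX)$ from $\cX$, such that
$\delta(\cX')\le\delta(\cX)/2$.
\end{lem}

\begin{proof}
Write $\delta=\delta(\cX)$, $\kappa=\kappa(\cX)$; by \eqref{deltakappa},
$\delta<0.015$. Let $\cC_i$ be the closed convex hull of the vectors $T_z\xi_k$,
where $k\in I$ and $z\in\Sph(p_{ik})$. It is contained in the unit ball and in
the ball of radius $\delta$ around $\xi_i$. Its element of minimal norm,
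$\zeta_i$, satisfies
\begin{equation}\label{minimal}
\re\ip{\zeta_i}{\beta}\ge\|\zeta_i\|^2,\qquad\beta\in\cC_i.
\end{equation}

Fix $i,j,k\in I$ and put
\[
p=p_{ik},\qquad x=\lambda(\mu_{\zeta_i,\xi_k}),\qquad
h=\tfrac12(x+x^*)-\|\zeta_i\|^2.
\]
Then $\|h\|\le2$, and $php\ge0$ by \eqref{Ty} and \eqref{minimal}. For
$v\in\Sph(p)$ we have
\[
\|U(\xi_k\ot v)-\xi_i\ot v\|\le\delta,\qquad
\|U^*(\zeta_i\ot v)-\xi_k\ot v\|\le2\delta.
\]
Hence $\|(1-p)xp\|\le\delta$ and $\|(1-p)x^*p\|\le2\delta$, so that
$\|(1-p)hp\|\le3\delta/2$.

Let $y\in\Sph(p_{ij})$ and $z\in\Sph(p_{jk})$, and split $y\ot z$ into its
components in the ranges of $\Gamma(p)$ and $\Gamma(1-p)$. By
Lemma~\ref{product} the second component has norm at most $2\kappa\delta$. Using
\eqref{Ty} we obtain
\[
\re\ip{\zeta_i}{T_yT_z\xi_k}-\|\zeta_i\|^2=\ip{y\ot z}{\Gamma(h)(y\ot z)}
\ge-3\delta\cdot2\kappa\delta-2(2\kappa\delta)^2\ge-8\kappa\delta^2.
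\]
As $\zeta_j$ lies in the closed convex hull of the vectors $T_z\xi_k$ occurring
here,
\begin{equation}\label{almostinv}
\re\ip{\zeta_i}{T_y\zeta_j}\ge\|\zeta_i\|^2-8\kappa\delta^2,\qquad
y\in\Sph(p_{ij}).
\end{equation}
The left-hand side is at most $(\|\zeta_i\|^2+\|\zeta_j\|^2)/2$. Exchanging $i$
and $j$, which is possible as $p_{ji}\ne0$, we see that
$\|\zeta_j\|^2-\|\zeta_i\|^2\le16\kappa\delta^2$. Now \eqref{square} and
\eqref{almostinv} give
\[
\|U(\zeta_j\ot y)-\zeta_i\ot y\|^2\le32\kappa\delta^2,\qquad y\in\Sph(p_{ij}).
\]

Put $\xi_i'=\zeta_i/\|\zeta_i\|$, so that $\|\xi_i'-\xi_i\|\le2\delta$.
Normalising two vectors of norm at least $1-\delta$ multiplies their distance by
at most $(1-\delta)^{-1}$. Thus the configuration $\cX''$ formed by the $\xi_i'$
and the $p_{ij}$ satisfies $\delta(\cX'')\le6\sqrt\kappa\,\delta\le0.06\,\delta$.
Moreover $\|\lambda(\mu_{\xi_i',\xi_j'})-p_{ij}\|\le\kappa+4\delta<1/10$. It
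remains to apply (A) to $\cX''$.
\end{proof}

By a \emph{linking system} we mean a family $(\omega_{ij})_{i,j\in I}$ of
non-zero contractive idempotents such that each $\omega_{ii}$ is a state and
\[
\bar\omega_{ij}=\omega_{ji},\qquad
\lambda(\omega_{ij})\ot\lambda(\omega_{jk})\le\Gamma(\lambda(\omega_{ik})),
\qquad i,j,k\in I.
\]
The operators $\lambda(\omega_{ij})$ are idempotent contractions, hence
projections.

\begin{propn}\label{rounding}
If $\cX$ is a configuration with $\kappa(\cX)\le10^{-13}$, then there is a
linking system $(\omega_{ij})$ such that
$\|u_{ij}-\lambda(\omega_{ij})\|\le1/10$ for all $i,j$.
\end{propn}

\begin{proof}
By \eqref{deltakappa}, $\delta:=\delta(\cX)<5\cdot10^{-7}$. Apply (A) once and
then Lemma~\ref{step} repeatedly. At every stage the distance from $\cX$ is at
most $2\delta+\sum_{n\ge0}10\delta\,2^{-n}=22\delta$. So $\kappa$ never exceeds
$10^{-13}+88\delta<10^{-4}$, and the process can be continued indefinitely. It
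converges to a configuration $\cX'$, within $22\delta$ of $\cX$, with
$\delta(\cX')=0$ and $\kappa(\cX')<10^{-4}$.

We have $u_{ij}'p_{ij}'=p_{ij}'$, and as $u_{ij}'$ is a contraction, also
$p_{ij}'u_{ij}'=p_{ij}'$. In particular $\cX'$ is adapted, so
Lemma~\ref{product} gives $p_{ij}'\ot p_{jk}'\le\Gamma(p_{ik}')$. Further,
$(u_{ij}')^n=p_{ij}'+(u_{ij}'-p_{ij}')^n$ tends to $p_{ij}'$ in norm. By the
density statement in Theorem~\ref{known}(i), the convolution powers of
$\mu_{\xi_i',\xi_j'}$ converge weak$^*$ to a contractive functional
$\omega_{ij}$ with $\lambda(\omega_{ij})=p_{ij}'$. It is a non-zero idempotent,
because $\lambda$ is an injective homomorphism. By construction
$\bar\omega_{ij}=\omega_{ji}$, and $\omega_{ii}$ is positive, hence a state.
Finally $\|u_{ij}-p_{ij}'\|\le10^{-13}+22\delta$.
\end{proof}

The following two lemmas turn a coarse approximation into a linear estimate. The
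identities \eqref{absorb} below are variants of the absorption property of
idempotent states used in \cite{SS1}.

\begin{lem}\label{linear}
Let $\omega$ be a member of a linking system and let $p=\lambda(\omega)$. Let
$\mu\in M^u(\G)$, $\|\mu\|\le1$, and put $s=\|p-p\lambda(\mu)p\|$. Then
$\|\mu\star\omega-\omega\|\le3s$ and $\|\omega\star\mu-\omega\|\le3s$.
\end{lem}

\begin{proof}
Write $\omega=\omega_{kl}$, $p_{ij}=\lambda(\omega_{ij})$ and
$\mu=\mu_{\xi,\eta}$ with unit vectors $\xi,\eta$. Let $\cC_i$ be the closed
convex hull of $\{T_z\eta:z\in\Sph(p_{il})\}$, and let $\zeta_i$ be its element
of minimal norm.

If $y\in\Sph(p_{ij})$ and $z\in\Sph(p_{jl})$, then the normal state
$\ip{y\ot z}{\Gamma(\cdot)(y\ot z)}$ takes the value $1$ on $p_{il}$, so it is
given by a vector in $\Sph(p_{il})$. By \eqref{Ty}, $T_y\cC_j\subset\cC_i$.
Hence $\|\zeta_i\|\le\|T_y\zeta_j\|\le\|\zeta_j\|$. By symmetry all the $\zeta_i$
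have the same norm $r\le1$, and so $T_y\zeta_j=\zeta_i$. By \eqref{square},
\begin{equation}\label{exact}
U(\zeta_j\ot y)=\zeta_i\ot y,\qquad U^*(\zeta_i\ot y)=\zeta_j\ot y,\qquad
y\in\Sph(p_{ij}).
\end{equation}
In view of \eqref{coeff} and the injectivity of $\lambda$, this means that for
every $\beta\in H$
\[
\mu_{\beta,\zeta_j}\star\omega_{ij}=\ip{\beta}{\zeta_i}\omega_{ij},\qquad
\omega_{ij}\star\mu_{\zeta_i,\beta}=\ip{\zeta_j}{\beta}\omega_{ij}.
\]
Use these equalities for $(i,j)=(k,l)$, and their images under
$\nu\mapsto\bar\nu$ for $(i,j)=(l,k)$. We get
\begin{equation}\label{absorb}
\mu_{\beta,\zeta_l}\star\omega=\omega\star\mu_{\beta,\zeta_l}
=\ip{\beta}{\zeta_k}\omega,\qquad
\mu_{\zeta_k,\beta}\star\omega=\omega\star\mu_{\zeta_k,\beta}
=\ip{\zeta_l}{\beta}\omega.
\end{equation}

By \eqref{Ty}, $|\ip{\xi}{\beta}-1|\le s$ for all $\beta\in\cC_k$. Taking
$\beta=\zeta_k$ we find that $r\ge1-s$ and $\|\xi-\zeta_k\|^2\le2s$. By
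\eqref{exact}, $T_z^*\zeta_l=\zeta_l$ for $z\in\Sph(p_{ll})$, so
$\ip{\zeta_l}{\beta}=\ip{\zeta_l}{\eta}$ for all $\beta\in\cC_l$. Thus
$\eta-\zeta_l\perp\zeta_l$ and $\|\eta-\zeta_l\|^2=1-r^2\le2s$. Now convolve the
equality
\[
\mu=\mu_{\xi,\zeta_l}+\mu_{\zeta_k,\eta-\zeta_l}+\mu_{\xi-\zeta_k,\eta-\zeta_l}
\]
with $\omega$, on either side. By \eqref{absorb} the first term gives
$\ip{\xi}{\zeta_k}\omega$, which is within $s$ of $\omega$, and the second gives
zero. The third has norm at most $2s$.
\end{proof}

\begin{lem}\label{upgrade}
Let $\omega$ be zero or a member of a linking system. Let $\mu\in M^u(\G)$
satisfy $\|\mu\|\le1$ and $\|\lambda(\mu)-\lambda(\omega)\|\le1/10$. Then the
three estimates of Theorem~\ref{spectral} hold with
$\eps=\|\lambda(\mu)^2-\lambda(\mu)\|$. If moreover
$\|\mu\star\mu-\mu\|\le10^{-3}$, then $\|\mu-\omega\|\le13\|\mu\star\mu-\mu\|$.
\end{lem}

\begin{proof}
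Let $p=\lambda(\omega)$, write
$\lambda(\mu)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with
respect to $p$ and $1-p$, and put $s=\|p-a\|$. By Lemma~\ref{linear}, which is
trivial for $\omega=0$, both $\|b\|$ and $\|c\|$ are at most $\min\{3s,1/10\}$.
The diagonal entries of $\lambda(\mu)^2-\lambda(\mu)$ are $a^2-a+bc$ and
$d^2-d+cb$. Hence
\[
0.9s\le\|a^2-a\|\le\eps+0.3s,\qquad 0.9\|d\|\le\|d^2-d\|\le\eps+0.3s.
\]
Thus $s$ and $\|d\|$ are at most $5\eps/3$. So
$\|\lambda(\mu)-p\|\le5\eps/3+5\eps\le7\eps$, and Lemma~\ref{linear} gives the
other two estimates.

Now let $t=\|\mu\star\mu-\mu\|\le10^{-3}$ and $\rho=\mu-\omega$. As $\eps\le t$,
the functional
\[
\rho\star\rho-\rho=(\mu\star\mu-\mu)-(\mu\star\omega-\omega)
-(\omega\star\mu-\omega)
\]
has norm at most $11t$. By Lemma~\ref{pert}(i) there is an idempotent
$e\in M^u(\G)$ with $\|e-\rho\|\le110t\le0.11$. Then $\lambda(e)$ is an
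idempotent of norm at most $0.21$, so $e=0$. Therefore $\|\rho\|\le0.11$, and
$0.89\|\rho\|\le\|\rho\star\rho-\rho\|\le11t$.
\end{proof}

It remains to produce a configuration with small $\kappa$. This is where the
assumptions on $\G$ or $\mu$ enter.

\begin{lem}\label{start}
There is a universal $\eps_0\in(0,10^{-3}]$ with the following property. Let
$\mu\in M^u(\G)$, $\|\mu\|\le1$, and assume that the scaling group of $\G$ is
trivial or that $\mu$ is central. Suppose that both $u=\lambda(\mu)$ and
$u=\lambda(\bar\mu)$ satisfy $\|u\|>1/10$ and $\|u^2-u\|\le\eps_0$. Then
$\|\lambda(\mu)-\lambda(\omega)\|\le1/10$ for some member $\omega$ of a linking
system, which is a state if $\mu$ is a state.
\end{lem}

\begin{proof}
We write $x\approx x'$ if $\|x-x'\|$ is bounded by a universal function of
$\eps_0$ which tends to $0$ with $\eps_0$. Let $I=\{0,1\}$ and
$\mu=\mu_{\xi_0,\xi_1}$ for unit vectors $\xi_0,\xi_1$, equal if $\mu$ is a
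state. Put $u_{ij}=\lambda(\mu_{\xi_i,\xi_j})$ and $\theta_i=\theta_{\xi_i}$. It
suffices to complete these vectors to a configuration $\cX$ with
$\kappa(\cX)\approx0$. Indeed, Proposition~\ref{rounding} then applies for small
$\eps_0$, and we take $\omega=\omega_{01}$, or $\omega=\omega_{00}$ if $\mu$ is a
state.

Let first $i\ne j$. Lemma~\ref{pert}(ii) gives projections
$p_{ij}\approx u_{ij}$, which are non-zero if $\eps_0$ is small. By
\eqref{square}, $U\theta_jp_{ij}\approx\theta_ip_{ij}$, so \eqref{coeff} yields
\begin{equation}\label{diagonal}
\Gamma(u_{ij})(1\ot p_{ij})\approx u_{ii}\ot p_{ij}.
\end{equation}
Using this twice we get
\[
(u_{ii}^2-u_{ii})\ot p_{ij}\approx\Gamma(u_{ij}^2-u_{ij})(1\ot p_{ij})\approx0.
\]
Hence there are also projections $p_{ii}\approx u_{ii}$. For $y\in\Sph(p_{ij})$
and $z\in\Sph(p_{ji})$ we have
$U_{12}U_{13}(\xi_i\ot y\ot z)\approx\xi_i\ot y\ot z$, so $\|u_{ii}\|\approx1$
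and $p_{ii}\ne0$. We have obtained a configuration $\cX$ with
$u_{ij}\approx p_{ij}$ for all $i,j$, and $\delta(\cX)\approx0$ by
\eqref{deltakappa}. We still need to show that
\begin{equation}\label{row}
\lambda(\mu_{\xi_i,\eta})p_{ij}\approx\ip{\xi_j}{\eta}p_{ij},\qquad
i,j\in I,\ \|\eta\|\le1.
\end{equation}

Suppose that the scaling group is trivial. Since $\delta(\cX)\approx0$, we have
\[
\lambda(\mu_{\eta,\xi_i})p_{ji}\approx\ip{\eta}{\xi_j}p_{ji}.
\]
Apply the map $x\mapsto\widehat R(x)^*$, which is isometric, conjugate-linear
and multiplicative. By Theorem~\ref{known}(iii) it sends
$\lambda(\mu_{\eta,\xi_i})$ to $\lambda(\mu_{\xi_i,\eta})$, and $u_{ji}$ to
$u_{ij}$. The latter implies $\widehat R(p_{ji})\approx p_{ij}$, and \eqref{row}
follows.

Suppose now that $\mu$ is central. Then so is $\bar\mu$, and by
Theorem~\ref{known}(ii) we may take $p_{01}$ and $p_{10}$ central. We will show
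that
\begin{equation}\label{cbrow}
\theta_i^*U(1\ot p_{ij})\approx p_{ij}\theta_j^*,\qquad i,j\in I,
\end{equation}
which gives \eqref{row} on multiplying by $\theta_\eta$ on the right. Let
$i\ne j$. The left-hand side of \eqref{cbrow} equals $p_{ij}\theta_i^*U$, so the
claim follows from $U\theta_jp_{ij}\approx\theta_ip_{ij}$. To treat the diagonal
case, apply $\Gamma$ to the second leg of the relation just proved and multiply
on the right by $1\ot1\ot p_{ij}$. Setting $f=p_{ii}\ot p_{ij}$ and using
\eqref{diagonal} we obtain
\[
\theta_i^*U_{12}U_{13}(1\ot f)\approx f\theta_j^*.
\]
As $U_{13}$ commutes with $1\ot f$, it follows that
$\theta_i^*U_{12}(1\ot f)\approx f\theta_j^*U_{13}^*\approx f\theta_i^*$. This is
\eqref{cbrow} for the pair $(i,i)$, tensored with the non-zero projection
$p_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Take $\eps_0$ from Lemma~\ref{start}. If $\|\lambda(\mu)\|\le1/10$, put
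$\omega=0$. Otherwise Theorem~\ref{known}(iii) shows that $\lambda(\bar\mu)$
also satisfies the assumptions of Lemma~\ref{start}, which then provides
$\omega$. In both cases Lemma~\ref{upgrade} gives the estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=\|\mu\star\mu-\mu\|$ and $C=2/\eps_0$. If $t>\eps_0$, let $\omega$ be the
counit. Suppose that $t\le\eps_0$, and note that
$\|\bar\mu\star\bar\mu-\bar\mu\|=t$. If $\lambda(\mu)$ or $\lambda(\bar\mu)$ has
norm at most $1/10$, then Lemma~\ref{upgrade}, applied to $\mu$ or $\bar\mu$ with
$\omega=0$, gives $\|\mu\|\le13t$. In this case $\mu$ is not a state, and we take
$\omega=0$. Otherwise Lemmas~\ref{start} and~\ref{upgrade} provide $\omega$ with
$\|\mu-\omega\|\le13t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smallnorm}]
Let $t=\|\nu\|-1\ge0$ and $\mu=\nu/\|\nu\|$. Then $\|\mu-\nu\|=t$ and
$\|\mu\star\mu-\mu\|\le t$. In both cases Theorem~\ref{main} gives a contractive
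idempotent $\omega$ with $\|\nu-\omega\|\le C't$, where $C'$ is universal. Put
$g=\nu\star\omega+(1-\nu)\star(1-\omega)$. Then $g\star\omega=\nu\star g$ and
$g-1=(2\nu-1)\star(\omega-\nu)$. Thus $\|g-1\|\le(3+2c)C't$, and $g$ is
invertible if $c$ is small. If $\nu$ is central, it follows that $\nu=\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
Put $e=1_{[0,a]}(A)$ and $r=a/b$. We may assume that $r\le\eps_0^2$, as otherwise
$\omega=0$ works with $C=\eps_0^{-2}$. For $t=(ab)^{-1/2}$ both
$\|\lambda(\mu_t)-e\|$ and $\|\lambda(\mu_t)^2-\lambda(\mu_t)\|$ are at most
$\max\{ta,\exp(-tb)\}\le\sqrt r$. Theorem~\ref{spectral} gives a positive
contractive idempotent $\omega$ such that $p=\lambda(\omega)$ satisfies
$\|p-e\|\le8\sqrt r<1$. If $\omega=0$, then $e=0$ and we are done.

Otherwise $\omega$ is, by construction, a member of a linking system. Consider
the positive operator $v=1-\lambda(\mu_{1/b})$. As $v\le r+(1-e)$, we have
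$\|pvp\|\le65r$, and Lemma~\ref{linear} yields $\|vp\|\le195r$. Since $v$
commutes with $e$ and $v\ge(1-e)/2$, we get $\|(1-e)p\|\le390r$. It remains to
recall that $\|p-e\|=\|(1-e)p\|$ for any two projections with $\|p-e\|<1$.
\end{proof}

The next construction is suggested by the additional idempotent states on the
quantum semigroup $SU_0(2)$ found in \cite{FST}. All the facts about $SU_q(2)$
used below are in that paper.

\begin{proof}[Proof of Proposition \ref{counter}]
The algebra $C(SU_q(2))$ has generators $\alpha,\gamma$ with
$\Delta(\gamma)=\gamma\ot\alpha+\alpha^*\ot\gamma$. It has representations
$\pi_z$, $z\in\mathbb{T}$, on $\ell^2(\mathbb{N}_0)$ given by
\[
\pi_z(\alpha)e_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad \pi_z(\gamma)e_n=zq^ne_n.
\]
Put $r=q^2$ and $x=\gamma^*\gamma$. The spectrum of $x$ is
$\{0\}\cup\{r^n:n\ge0\}$; let $f$ be the spectral projection at $r$. Define
\[
\mu=\int_{\mathbb{T}}\ip{e_1}{\pi_z(\cdot)e_1}\,dz,
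\]
so that $\mu(f)=1$. By \cite{FST} the only idempotent states are the Haar state,
which takes the value $r(1-r)$ on $f$, and the Haar states of closed subgroups of
the torus $\mathbb{T}\subset SU_q(2)$, which vanish on $f$. Evaluating at $2f-1$
we see that all of them are at distance at least $2-2r$ from $\mu$.

The state $\mu$ vanishes on the monomials $\alpha^k\gamma^m\gamma^{*n}$ and
$\alpha^{*k}\gamma^m\gamma^{*n}$ unless $k=0$ and $m=n$. Hence $\mu$, and so also
$\mu\star\mu$, is invariant under left and right translations by $\mathbb{T}$.
Averaging over these translations is a conditional expectation onto $C^*(1,x)$,
on which $\mu$ is the point mass at $r$. Therefore
$\|\mu\star\mu-\mu\|=2-2(\mu\star\mu)(f)$.

Next,
\[
\Delta(x)=x\ot\alpha^*\alpha+\alpha\alpha^*\ot x
+\alpha\gamma\ot\gamma^*\alpha+\gamma^*\alpha^*\ot\alpha^*\gamma.
\]
So $(\pi_z\ot\pi_w)(\Delta(x))$ maps $e_1\ot e_1$ to
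$\sum_{n=0}^2c_n\,e_n\ot e_n$, where
\[
c_1=r(2-r-r^2),\qquad |c_0|^2=r(1-r)^2,\qquad |c_2|^2=r^3(1-r^2)^2.
\]
Consequently
\[
(\mu\star\mu)(x-x^2)=c_1-|c_0|^2-c_1^2-|c_2|^2\ge r-6r^2.
\]
As $x-x^2\le rf+r^2$, we get $(\mu\star\mu)(f)\ge1-7r$, which gives the first
claim.

For the second, take the product of the quantum groups $SU_{q_n}(2)$ with
$q_n\to0$. Let $\mu_n$ be the above state on the $n$-th factor, tensored with the
counits of the other factors. It suffices to note that an idempotent state on the
product restricts to an idempotent state on each factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The lower bound follows from Theorem~\ref{known}(iv) and the inequality
$\|L^u_\mu-L^u_\omega\|\le\|\mu-\omega\|$.

For the upper bound we may assume that $t=d(\mu)$ is smaller than a universal
constant. The isometric conjugate-linear automorphism $a\mapsto R^u(a)^*$
intertwines $L^u_\mu$ with $(\id\ot(\mu\circ R^u))\circ\Delta_u$. Moreover
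$\nu\mapsto\nu\circ R^u$ is an isometry preserving the set of idempotent states.
Replacing $\mu$ by $\mu\circ R^u$, we may thus suppose that the map
$E=(\id\ot\mu)\circ\Delta_u$ satisfies $\|E(E(a)b)-E(a)E(b)\|\le t$ for all
contractions $a,b\in C_0^u(\G)$. Applying the counit we obtain
\begin{equation}\label{mult}
|\mu(E(a)b)-\mu(a)\mu(b)|\le t.
\end{equation}
Letting $b$ run through an approximate unit gives $\|\mu\star\mu-\mu\|\le t$.

Write $\mu=\mu_{\xi,\xi}$ and $u=\lambda(\mu)$. By Lemma~\ref{pert}(ii) there is
a projection $p$ with $\|u-p\|\le s:=7\sqrt t$. It is non-zero, for otherwise
Lemma~\ref{upgrade} with $\omega=0$ would give $\|\mu\|\le13t<1$.

Let $y\in\Sph(p)$, let $y'\in L^2(\G)$ be a unit vector and put
$a=(\id\ot\phi)(\Ww)$, where $\phi=\ip{y'}{\cdot\,y}$. By
Theorem~\ref{known}(i), $E(a)=(\id\ot\phi)(\Ww(1\ot u))$. As $\|uy-y\|\le s$, we
have $\|E(a)-a\|\le s$ and $|\mu(a)-\ip{y'}{y}|\le s$. Taking $b=a^*$ in
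\eqref{mult} we get
\[
\|\pi(a)^*\xi-\overline{\mu(a)}\xi\|^2=\mu(aa^*)-|\mu(a)|^2\le t+s.
\]
Since $\ip{y'}{\lambda(\mu_{\xi,\eta})y}=\ip{\pi(a)^*\xi}{\eta}$, it follows that
\[
\|\lambda(\mu_{\xi,\eta})p-\ip{\xi}{\eta}p\|\le s+\sqrt{t+s},\qquad
\|\eta\|\le1.
\]
Thus for small $t$ Proposition~\ref{rounding} applies to the one-point
configuration $(\xi,p)$. Together with Lemma~\ref{upgrade} it gives an idempotent
state $\omega$ with $\|\mu-\omega\|\le13t$.
\end{proof}

We close by noting that, in view of \cite{SS2}, Theorems~\ref{main}
and~\ref{general} can also be read as statements about subalgebras. For a state
$\mu$, the same bounds hold for the completely bounded distance from the left
multiplier $L_\mu$ of $L^\infty(\G)$ to a conditional expectation which preserves
both Haar weights and has right-invariant range.

\end{document}
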